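\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}

\title{Heat transport in an open random transverse-field Ising chain:
exact laws at and away from criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The steady heat current $Q_N$ of a random-exchange Ising chain of
$N$ spins, with Lindblad baths at its ends, is determined rigorously for
large $N$. At the quantum critical point, and throughout the critical window,
$-\ln Q_N/\sqrt N$ converges in distribution. The limit is a universal
functional of the ground states of a classical Ising chain in a Brownian
field. The disorder average at the critical point is much larger and equals
$\exp[-(\frac32+o(1))(9\pi^2\vartheta^2N)^{1/3}]$, where $\vartheta^2$ is the
variance of the logarithm of a coupling. Away from criticality the current
decays exponentially, at a rate equal to the minimum of the Lyapunov exponent
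over the energy. Thus the random chain never obeys Fourier's law, and it has
no ballistic-diffusive transition.}

\begin{document}
\maketitle

\section{Introduction}

Heat conduction in one dimension is classified by the way the steady current
$Q_N$ between two baths depends on the number $N$ of sites. The current stays
of order one in a ballistic conductor and falls as $1/N$ under Fourier's law.
The random transverse-field Ising chain is a natural model in which to ask
how disorder changes this dependence. Each sample maps to free fermions, and
the ensemble has a quantum critical point governed by strong disorder
\cite{Fisher}.

The open chain is usually described by a master equation, which was first
solved for short samples \cite{Yan}. With Prosen's solution of quadratic
Lindblad equations \cite{Prosen}, Sun, Wang and Chen \cite{Sun} reached about
a hundred spins. They concluded from their numerical data that the uniform
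chain is ballistic, that the random-exchange chain obeys Fourier's law, and
that a transition at a finite disorder strength separates the two behaviors.

Later work on related models points to localization instead
\cite{DeRoeck,Monthus}. The current of a tight-binding chain is controlled by
an energy integral of its transfer matrix \cite{Bruneau,Yamaga}, and Yamaga
\cite{Yamaga} proved exponential decay for the boundary-driven Anderson
model. It has long been understood that such integrals are dominated by
resonances near the middle of the sample \cite{Azbel,Mosko}. The minimal
Lyapunov exponent appears in estimates for harmonic chains \cite{Weinberg}
and in an almost sure rate for an Anderson chain with one lossy end
\cite{Loss}.

These arguments need a Lyapunov exponent bounded away from zero. At the
critical point it vanishes as $1/|\ln E|$ at small energy $E$ \cite{DeMoor}.
The conductance of critical wires has been studied at zero or fixed energy
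\cite{Akhmerov,Kurilovich}, and the lowest eigenvalues of the closed chain
have been related rigorously to a random walk \cite{Markovic}.
Renormalization arguments give the scales $\sqrt N$ and $N^{1/3}$ for the
logarithms of typical and averaged gaps and energy correlations
\cite{FisherYoung,Refael}. The heat current involves all energies, including
the exponentially narrow resonances. To our knowledge its critical behavior
has not been determined.

In this paper we find the leading behavior of $\ln Q_N$ in the model of
Ref.~\cite{Sun} on both sides of the critical point and at it. The main
results are a limit law in the critical window (Theorem 2) and the exact
asymptotics of the critical mean (Theorem 3). Theorem 1 makes the known
resonance picture rigorous for the off-critical Ising chain, which is the
case simulated in Ref.~\cite{Sun}. Section II introduces the model and the
estimates we need. Section III states and proves the results, and the last
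section summarizes them.

\section{MODEL AND METHOD}

With the transverse field as the unit of energy, the Hamiltonian is
\begin{equation}
H=-\sum_{k=1}^N\sigma_k^z-\sum_{k=1}^{N-1}J_k\sigma_k^x\sigma_{k+1}^x,
\qquad J_k=e^{m+\xi_k}.
\end{equation}
The $\xi_k$ are independent and identically distributed. They are bounded,
have a bounded density, and have mean zero and variance $\vartheta^2>0$. The
critical point is $m=0$. The uniform distributions of Ref.~\cite{Sun} are of
this form, with $m<0$. The state evolves according to
\begin{equation}
\dot\rho=-i[H,\rho]+\sum_\mu\big(2L_\mu\rho L_\mu^\dagger
-\{L_\mu^\dagger L_\mu,\rho\}\big).
\end{equation}
The left bath has the operators $\sqrt{\lambda(1+n_L)}\,\sigma_1^+$ and
$\sqrt{\lambda n_L}\,\sigma_1^-$, where $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$
and $n_L=(e^{2/T_L}-1)^{-1}$. The right bath acts in the same way on spin
$N$. We fix $\lambda>0$ and $T_L>T_R>0$, and put $a=\lambda(n_L+\frac12)$ and
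$b=\lambda(n_R+\frac12)$, so that $a>b$.

Below, $C$ and $\kappa$ denote positive constants that do not depend on $N$
or on the sample, and $X\asymp Y$ means $C^{-1}Y\le X\le CY$. The constants
are uniform for $m$ in a bounded set unless stated otherwise.

\medskip\noindent\emph{The current.}
In terms of the Majorana operators
$w_{2k-1}=\sigma_k^x\prod_{l<k}\sigma_l^z$ and
$w_{2k}=\sigma_k^y\prod_{l<k}\sigma_l^z$ we have
$H=i\sum_jt_jw_jw_{j+1}$, with $t_{2k-1}=1$ and $t_{2k}=J_k$. Let
$\mathbf C_{jl}=-i\langle w_jw_l\rangle$ for $j\ne l$, and
$\mathbf C_{jj}=0$. The adjoint of the left dissipator sends $\sigma_1^{x,y}$
to $-2a\sigma_1^{x,y}$ and $\sigma_1^z$ to $2\lambda-4a\sigma_1^z$. Hence
\begin{equation}\label{lyap}
\tfrac12\dot{\mathbf C}=(\mathbf A-\Gamma)\mathbf C
+\mathbf C(\mathbf A-\Gamma)^T+\lambda(\mathbf Y-\mathbf Y^T).
\end{equation}
Here $\mathbf A_{j,j+1}=-\mathbf A_{j+1,j}=t_j$,
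$\Gamma={\rm diag}(a,a,0,\dots,0,b,b)$ and
$\mathbf Y=e_1e_2^T+e_{2N-1}e_{2N}^T$. In the bulk, the bond energies
$-t_j\mathbf C_{j,j+1}$ obey a continuity equation with the current
$2t_{j-1}t_j\mathbf C_{j-1,j+1}$. Its stationary value for $3\le j\le2N-2$ is
the heat current $Q_N$ of Ref.~\cite{Sun}.

Let $\mathbf H$ be the symmetric tridiagonal matrix with zero diagonal and
off-diagonal entries $t_j$. Put $K=\mathbf H-i\Gamma$, $G(E)=(E-K)^{-1}$ and
$U={\rm diag}((-i)^j)$. Then $\mathbf A-\Gamma=-iUKU^\dagger$. All
eigenvalues of $K$ lie below the real axis, since an eigenvector with a real
eigenvalue would vanish at site 1 and hence everywhere. By Parseval's
identity, the stationary solution of Eq.~(\ref{lyap}) is
\begin{equation}\label{cov}
\mathbf C=\frac{-i\lambda}{2\pi}\,U\!\int G(\mathbf Y+\mathbf Y^T)
G^\dagger\,dE\;U^\dagger .
\end{equation}

Let $u$ solve $Ku=Eu$ except at the last site, with $u_1=1$. Let $v$ solve it
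except at the first site, with $v_{2N}=1$. Then $u_2=E+ia$,
$v_{2N-1}=E+ib$, and $G_{jl}=G_{lj}=u_jv_l/W$ for $j\le l$. The Wronskian
$W=t_j(u_{j+1}v_j-u_jv_{j+1})$ does not depend on $j$. For real $E$ and
$2\le j\le2N-2$, the recursion gives the constant fluxes
\begin{equation}\label{flux}
\begin{split}
t_j\,{\rm Im}(\bar u_ju_{j+1})&=p_a:=a(1+a^2+E^2),\\
t_j\,{\rm Im}(v_j\bar v_{j+1})&=p_b:=b(1+b^2+E^2).
\end{split}
\end{equation}
The $(j-1,j+1)$ entry of the integrand in Eq.~(\ref{cov}) is
$2E(u_{j-1}\bar u_{j+1}+v_{j-1}\bar v_{j+1})/|W|^2$. We substitute
$t_ju_{j+1}=Eu_j-t_{j-1}u_{j-1}$, and likewise for $v$, and use
Eq.~(\ref{flux}). The result is a Landauer formula,
\begin{equation}\label{land}
Q_N=\int\phi(E)\,\mathcal T(E)\,dE,\qquad
\mathcal T=\frac{4p_ap_b}{|W|^2},
\end{equation}
with $\phi=\lambda E^2(p_b^{-1}-p_a^{-1})/2\pi$. We shall use only that
$\phi\ge0$ is bounded and that $\phi\asymp E^2$ on bounded sets.

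Since $W=\det(E-K)/\prod_jt_j$ and $\|K\|\le C$, for every $A$ there is an
$E_{\max}$ such that the energies $|E|>E_{\max}$ contribute less than
$e^{-AN}$ to $Q_N$. From now on $|E|\le E_{\max}$.

\medskip\noindent\emph{Transfer matrices.}
For $2\le k\le N$ put $\Phi_k(u)=(-1)^k(u_{2k-1},J_{k-1}u_{2k-2})^T$. The
recursion reads $\Phi_{k+1}=D(J_k)S\,\Phi_k$, where
\begin{equation}
D(J)=\begin{pmatrix}J^{-1}&0\\0&J\end{pmatrix},\qquad
S=\begin{pmatrix}1-E^2&E\\-E&1\end{pmatrix}.
\end{equation}
Let $M(j,k)=D(J_{k-1})S\cdots D(J_j)S$ and $M=M(2,N)$. These matrices have
determinant one, so $\|M^{-1}\|=\|M\|\ge1$.

Write $\Phi_2(u)=\sqrt{p_a}\,R_L(1,i)^T$ and
$\Phi_N(v)=\sqrt{p_b}\,R_R(1,-i)^T$ with real matrices $R_{L,R}$. They are
bounded, and by Eq.~(\ref{flux}) both have determinant $-1$. Evaluating
$W=\det(\Phi_N(u),\Phi_N(v))$ gives
\begin{equation}\label{trans}
\mathcal T=\frac{4}{2+\|R_R^{-1}MR_L\|_{\rm HS}^2}\asymp\|M\|^{-2}.
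\end{equation}

Equation (\ref{trans}) is hard to integrate across a narrow resonance, so we
need a second formula. The local density of states
$\nu_j=\pi^{-1}(G\Gamma G^\dagger)_{jj}=-\pi^{-1}{\rm Im}\,G_{jj}$ is a
probability density in $E$, and its Stieltjes transform is $G_{jj}$. For
$2\le j\le2N-1$ it equals
$\mathcal T(|u_j|^2/p_a+|v_j|^2/p_b)/4\pi$. With
$\bar\nu_k=\nu_{2k-2}+\nu_{2k-1}$ we therefore have, for every $2\le k\le N$,
\begin{equation}\label{mid}
\mathcal T\asymp\frac{\bar\nu_k}{\|M(2,k)\|^2+\|M(k,N)\|^2},
\qquad\int\bar\nu_k\,dE=2 .
\end{equation}
The two matrices in the denominator are independent. The cut $k$ can be
placed on the resonance, whose peak is then absorbed in $\bar\nu_k$.

\medskip\noindent\emph{The Lyapunov exponent.}
Let $\gamma(E,m)=\lim_kk^{-1}\mathbb E\ln\|M(2,2+k)\|$. Note that
$\gamma(0,m)=|m|$. Fix a value $m_0$. Let $\hat M$ be the conjugate of $M$ by
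${\rm diag}(1,E)$ if $m_0\le0$, and by ${\rm diag}(E,1)$ if $m_0>0$. This
replaces $S$ by
\[
\begin{pmatrix}1-E^2&1\\-E^2&1\end{pmatrix}\quad\text{or}\quad
\begin{pmatrix}1-E^2&E^2\\-1&1\end{pmatrix},
\]
respectively. So $\hat M$ extends continuously to $E=0$, has the exponent
$\gamma$, and satisfies $\|\hat M\|\le C\|M\|/|E|$.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $(E_0,m_0)\ne(0,0)$. Then
$\gamma_0=\gamma(E_0,m_0)>0$. For each $\eta>0$ there are $C$, $\kappa$ and a
neighborhood of $(E_0,m_0)$ on which
$\mathbb P\big(\|\hat M(j,j+k)\|\le e^{(\gamma_0-\eta)k}\big)\le
Ce^{-\kappa k}$.}

\smallskip\noindent\emph{Proof.}
The group generated by the one-step matrices contains $D(J/J')$ for two
distinct couplings. So it is not compact, and any finite invariant set of
lines consists of coordinate axes. For $E_0\ne0$ no such set is invariant
under $S$, and Furstenberg's theorem \cite{Furstenberg} gives $\gamma_0>0$.
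For $E_0=0$ the matrices $\hat M$ are triangular. Their only invariant line
is the axis that grows at the top rate $|m_0|$.

By Ref.~\cite{FK}, every deterministic vector grows almost surely at the top
rate, except for those in an invariant subspace of slower growth. Here that
subspace is trivial. By continuity and compactness of the circle, there is
then a bounded measurable function $k(y)$ of the unit vector $y$ such that
\[
\mathbb E\ln|\hat M(j,j+k(y))y|\ge(\gamma_0-\eta/2)k(y)
\]
on a neighborhood of $(E_0,m_0)$. Apply the matrices in blocks whose lengths
are chosen by this rule. The logarithm of the norm of the vector, minus
$\gamma_0-\eta/2$ times the number of steps, is a submartingale with bounded
increments. Azuma's maximal inequality gives the claim. $\square$

\medskip
By compactness and Eq.~(\ref{trans}), for every fixed $E_0>0$ and $|m|\le1$,
\begin{equation}\label{high}
\mathbb E\int_{|E|\ge E_0}\phi\,\mathcal T\,dE\le Ce^{-\kappa N}.
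\end{equation}

\medskip\noindent\emph{Small energies and a classical Ising chain.}
For $E=i\epsilon$ with $\epsilon>0$, a conjugation by ${\rm diag}(1,-i)$
turns $S$ into
\[
\begin{pmatrix}1&\epsilon\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\epsilon&1\end{pmatrix}.
\]
Let $Z(j,k;\epsilon)=\sum_lZ_l\epsilon^l$ be the sum of the entries of the
conjugated $M(j,k)$. It is the partition function of a random-field Ising
chain. A term is a sequence of signs $s_i$ with $l$ flips and has weight
$\epsilon^l\exp\sum_is_i\ln J_i$. Each site offers two places for a flip. The
number $Z_l$ is the sum of the moduli of the entries of the coefficient of
$E^l$ in $M(j,k)$. In particular, $\|M(j,k)\|\le Z(j,k;|E|)$.

The flips are related to the local density of states. Expand
$\det(i\epsilon-K)$ in matchings of the $2N$ sites \cite{HL}. This gives
$i^{2N}$ times a positive sum, in which a dimer has weight $t_j^2$ and an
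unmatched site has weight $\epsilon+\Gamma_{jj}$. Put $s_k=1$ if the bond
$J_k$ carries a dimer, and $s_k=-1$ otherwise. After division by
$\prod_kJ_k$, and for $\epsilon\le1$, the weights are those of
$Z(2,N;\epsilon)$ up to end factors that are bounded above and below. The
unmatched bulk sites are the flips. By Cramer's rule, for $3\le j\le2N-2$,
\begin{equation}\label{mono}
{\rm Prob}_\epsilon(j\text{ unmatched})=i\epsilon G_{jj}(i\epsilon)
=\int\frac{\epsilon^2\,\nu_j\,dE}{\epsilon^2+E^2}.
\end{equation}

For a continuous function $f$ and $c>0$ define
\begin{equation}\label{Lam}
\Lambda_c(x,y)=\max_s\Big[\int_x^ys\,df-c\,\#s\Big].
\end{equation}
Here $s$ runs over step functions with values $\pm1$, and $\#s$ is the number
of jumps, which we call walls. A maximizer is called a ground state. This
classical problem is studied in Refs.~\cite{FLM,CGH}.

Let $A_l$ be the largest value of $\int s\,df$ with at most $l$ walls.
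Approximating $f$ by a smooth function shows that $A_l\le\eta l+C_\eta$ for
every $\eta>0$. So ground states exist, and $\Lambda_c$ is continuous in
$c,x,y$. As a function of $c$ it is convex, nonincreasing and piecewise
linear. Its kinks are locally finite in $(0,\infty)$, and they occur where
there are ground states with different numbers of walls.

If $f$ has ranges $\mathcal R_1,\mathcal R_2,\dots$ on consecutive
subintervals of $[x,y]$, then
\begin{equation}\label{range}
\Lambda_c(x,y)\ge\sum_i(\mathcal R_i-c)_+ .
\end{equation}
Indeed, wherever $\mathcal R_i>c$, let $s$ have the sign of the increment
between the two extrema. Give $s$ an independent random sign on each
remaining gap, and average over these signs.

\medskip\noindent\textbf{Lemma 2.} \emph{Put $V_k=\sum_{i\le k}\ln J_i$. Let
$\ell\to\infty$, and suppose that $V_{\lfloor x\ell^2\rfloor}/\ell\to f(x)$
uniformly on a compact interval. In that interval let $j/\ell^2\to x$ and
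$k/\ell^2\to y$, and let $\ell^{-1}\ln(1/|E|)\to c>0$.}

(i) \emph{We have $\ell^{-1}\ln Z(j,k;|E|)\to\Lambda_c(x,y)$.}

(ii) \emph{If $c$ is not a kink, then also
$\ell^{-1}\ln\|M(j,k)\|\to\Lambda_c(x,y)$.}

(iii) \emph{Suppose that the ground state is unique. Let $I\subset(x,y)$ be a
closed interval whose ends are not walls. The Gibbs probability of a flip in
$\ell^2I$ tends to one if $I$ contains a wall, and is exponentially small in
$\ell$ otherwise.}

\smallskip\noindent\emph{Proof.}
There are at most $2(C\ell^2)^l$ sequences with $l$ flips. Hence
$\ln Z_l\le\ell[A_l+(l+1)o(1)]$, uniformly in $l$. Summing over $l$ gives the
upper bound in (i). A single sequence that approximates a ground state gives
the lower bound.

The upper bound applies equally to any closed family of flip configurations,
with flips counted with multiplicity. The supremum over such a family is
attained. It is therefore smaller than $\Lambda_c$ if the family does not
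contain the unique ground state. To get (iii), take the configurations with
no flip in the interior of $I$, or those with a flip in $I$.

For (ii), let $\Lambda$ have slope $-n$ on $[c-\eta,c+\eta]$. For $l>n$ use
$Z_l\le e^{l(c-\eta)\ell}Z(e^{-(c-\eta)\ell})$. For $l<n$ use the same bound
with $c+\eta$. By (i),
\[
\sum_{l\ne n}Z_l|E|^l\le e^{\ell(\Lambda_c-\eta+o(1))}.
\]
So the single power $E^n$ dominates both $Z$ and $M(j,k)$, and no
cancellation can occur. $\square$

\medskip
The last estimate controls cancellations between many blocks.

\medskip\noindent\textbf{Lemma 3.} \emph{Split the $N-2$ factors of $M$ into
an initial group of fewer than $p$ factors and $q=\lfloor(N-2)/p\rfloor$
groups of $p\ge3$ factors. Let $g_i$ be the product of the $i$-th group with
its first two factors removed. Let $\mathbb E'$ denote expectation
conditional on the couplings in $g_1,\dots,g_q$. For $0<|E|\le\frac12$ and
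$0<\alpha\le\frac12$,}
\begin{equation}\label{block}
\mathbb E'\|M\|^{-\alpha}\le\prod_{i=1}^q
\Big(\frac{C}{|E|\,\|g_i\|}\Big)^{\alpha}.
\end{equation}

\noindent\emph{Proof.}
For real unit vectors $x$ and $y$, the quantity $JJ'\,x^TD(J')SD(J)y$ equals
\[
(1-E^2)x_1y_1+Ex_1y_2J^2-Ex_2y_1J'^2+x_2y_2J^2J'^2 .
\]
One of the four coefficients has modulus at least $|E|/2$. Since $J^2$ is
bounded and has a bounded density,
$\mathbb E|\beta_0+\beta_1J^2|^{-1/2}\le C\max(|\beta_0|,|\beta_1|)^{-1/2}$.
Apply this to $J'$ and then to $J$, and use Jensen's inequality. We get
\[
\mathbb E|x^TD(J')SD(J)y|^{-\alpha}\le(C/|E|)^\alpha .
\]
Choose $x$ to be the top right singular vector of $g_i$, so that
$|g_iy'|\ge\|g_i\||x^Ty'|$ for all $y'$. Also $S^{-1}$ is bounded. Thus each
group multiplies the conditional moment of order $-\alpha$ of an incoming
vector by at most the corresponding factor in Eq.~(\ref{block}). Start from a
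unit vector that the initial group does not contract, and iterate. $\square$

\section{ANALYTICAL RESULTS}

We begin with the uniform chain, $J_k=J$. For $|1-J|<|E|<1+J$ the matrix
$D(J)S$ is conjugate to a rotation, so $M$ stays bounded on compact subsets
of the band. Equations (\ref{land}) and (\ref{trans}) give $Q_N\asymp1$. This
confirms the ballistic behavior found in Ref.~\cite{Sun}.

\medskip\noindent\emph{The off-critical chain.}
Any amount of disorder changes the result.

\medskip\noindent\textbf{Theorem 1.} \emph{Fix $m\ne0$. Then
$\gamma_*=\min_E\gamma(E,m)$ is positive and, almost surely,}
\begin{equation}
\lim_{N\to\infty}\frac1N\ln Q_N=-\gamma_* .
\end{equation}
\emph{Moreover, $\mathbb EQ_N\le Ce^{-\kappa N}$ with constants depending on
$m$.}

\smallskip
The rate is half of the one obtained by inserting $\|M\|\approx e^{\gamma N}$
in Eq.~(\ref{trans}).

\smallskip\noindent\emph{Proof.}
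The function $\gamma$ is upper semicontinuous by subadditivity, and lower
semicontinuous by Lemma 1. The Thouless formula \cite{Teschl} reads
\[
\gamma(E)=-m+2\int\ln|E-E'|\,d\mathcal N(E').
\]
Here the density of states $\mathcal N$ has no atoms, and its support
$\Sigma$ is the almost sure spectrum of the infinite matrix $\mathbf H$. So
$\gamma$ is continuous and positive, diverges at infinity, and is strictly
concave off $\Sigma$. Its minimum is therefore positive and is attained on
$\Sigma$.

For the upper bound we exclude double resonances, as in standard proofs of
localization \cite{JZ}. Take $k=\lfloor N/2\rfloor$. Let $\mathcal B_L$ be
the set of $|E|\le E_{\max}$ where
$\|\hat M(2,k)\|_{\rm HS}^2\le e^{(\gamma_*-\eta)N}$. Define $\mathcal B_R$
in the same way from $\hat M(k,N)$. These sets are independent. Each is a
sublevel set of a polynomial of degree $O(N)$, and so consists of $O(N)$
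closed intervals. If they meet, an endpoint of one lies in the other. By
Lemma 1 this has probability at most $CNe^{-\kappa N}$. If they do not meet,
Eq.~(\ref{mid}) and $E^2\|M\|^{-2}\le C\|\hat M\|^{-2}$ give
$Q_N\le Ce^{-(\gamma_*-\eta)N}$. The Borel-Cantelli lemma gives the almost
sure upper bound. Since always $Q_N\le C$, the bound on the mean follows as
well.

For the lower bound choose $E_1\in\Sigma\setminus\{0\}$ with
$\gamma(E_1)<\gamma_*+\eta$. This is possible because $\Sigma$ has no
isolated points. There are then a length $p$ and a small interval
$I=[E_1-2\tau,E_1+2\tau]$, not containing zero, such that
$\mathbb E\ln\sup_I\|M(j,j+p)\|<(\gamma_*+\eta)p$. By the law of large
numbers, almost surely and uniformly in $j\le k\le N$,
\begin{equation}\label{up}
\sup_I\|M(j,k)\|\le e^{(\gamma_*+\eta)(k-j)+o(N)} .
\end{equation}

By Weyl's criterion, a stretch of some fixed length supports, with positive
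probability, a unit vector $\psi$ with
$\|(\mathbf H-E_1)\psi\|\le\tau^2$. Disjoint stretches are independent. So,
almost surely for large $N$, there is such a stretch within $\eta N$ of the
middle. Then $K\psi=\mathbf H\psi$, and $\|G(E_1+i\tau)\|\le1/\tau$ gives
\[
|i\tau\langle\psi,G(E_1+i\tau)\psi\rangle-1|\le\tau .
\]
Taking the real part, the probability density
$\nu_\psi=\pi^{-1}\langle\psi,G\Gamma G^\dagger\psi\rangle$ satisfies
\[
\int\frac{\tau^2\,\nu_\psi\,dE}{\tau^2+(E-E_1)^2}\ge1-\tau .
\]
For small $\tau$ it therefore has mass at least $\frac12$ in $I$. It is
bounded by the sum of the $\nu_j$ over the support of $\psi$. Hence
$\int_I\bar\nu_k\,dE\ge C^{-1}$ for some $k$ in the stretch. Equations
(\ref{mid}) and (\ref{up}) now give
$\ln Q_N\ge-(\gamma_*+\eta)(1+2\eta)N-o(N)$. Let $\eta\to0$. $\square$

\medskip
Theorem 1 covers every disorder strength considered in Ref.~\cite{Sun}. The
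$1/N$ law and the transition reported there do not persist at large $N$. By
subadditivity and the result for the uniform chain, $\gamma_*$ tends to zero
with the disorder strength. The decay length $1/\gamma_*$ can thus exceed the
size of a simulated chain.

\medskip\noindent\emph{The critical window.}
Now let $m=m_N$ with $m_N\sqrt N\to\delta\in\mathbb R$. This includes the
critical point itself. By Donsker's theorem,
$V_{\lfloor xN\rfloor}/\sqrt N$ converges to
$B(x)=\vartheta B_0(x)+\delta x$, where $B_0$ is a standard Brownian motion.
Take $f=B$ in Eq.~(\ref{Lam}). We call $(c,z)$ a \emph{birth} if $[0,1]$ has
two ground states at the level $c$, and $z$ is a wall of the one with more
walls but not of the other.

\medskip\noindent\textbf{Lemma 4.} \emph{Almost surely the following hold for
all $c>0$.}

(i) \emph{The interval $[0,1]$ has one ground state if $c$ is not a kink of
$\Lambda_c(0,1)$, and two if it is. In particular, every kink has a birth.}

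(ii) \emph{If $(c,z)$ is a birth, then $[0,z]$ and $[z,1]$ have unique ground
states at the level $c$. Both $\Lambda_c(0,z)$ and $\Lambda_c(z,1)$ are at
least $c/2$, and}
\begin{equation}\label{split}
\Lambda_c(0,1)=\Lambda_c(0,z)+\Lambda_c(z,1)-c .
\end{equation}
\emph{In addition, any fixed $c$ is almost surely not a kink.}

\smallskip\noindent\emph{Proof.}
Finitely many distinct local extrema of $B$ in $(0,1)$ are extrema over
rational intervals that are separated from each other and from $0$ and $1$.
The increments of $B$ across the gaps are independent Gaussians. Hence these
extreme values and $B(1)$ have a joint density. There are countably many
choices, so almost surely $B(1)$ and all the local extreme values are
linearly independent over $\mathbb Q$. Also, no nontrivial rational
combination of them equals a given number.

In a ground state, a wall from $+$ to $-$ lies at a local maximum, and a wall
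from $-$ to $+$ lies at a local minimum. So $\int s\,dB$ is a combination of
the above values. The coefficient is $\pm1$ for $B(1)$, $0$ or $2$ for a
maximum, and $0$ or $-2$ for a minimum. These coefficient vectors are
vertices of a cube, and they determine $s$.

Two ground states with the same number of walls would give a rational
relation. Given three with different numbers of walls, we could eliminate $c$
and write one vertex as a strict convex combination of the other two. Both
cases are impossible, which proves (i). A kink is a nontrivial rational
combination of the above values, which proves the last assertion.

For (ii), let $s$ be the ground state with a wall at $z$. Its value is at
most the right side of Eq.~(\ref{split}). Joining any ground states of
$[0,z]$ and $[z,1]$ gives at least that value, and gives $c$ more if no wall
is needed at $z$. So Eq.~(\ref{split}) holds, and the joined configuration is
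a ground state with a wall at $z$. It must be $s$, which proves uniqueness.

Finally, let $s'$ be the sign of $s$ just to the right of $z$. Replacing $s$
by the constant $s'$ on $[0,z]$ gives
$s'B(z)+\Lambda_c(z,1)\le\Lambda_c(0,1)$. By Eq.~(\ref{split}) this means
$\Lambda_c(0,z)\ge c+s'B(z)$. Adding $\Lambda_c(0,z)\ge-s'B(z)$ gives
$\Lambda_c(0,z)\ge c/2$. The other interval is treated symmetrically.
$\square$

\medskip
We can now define the limiting variable,
\begin{equation}\label{F}
F=2\min_{\text{births }(c,z)}
\Big\{c+\max\big[\Lambda_c(0,z),\Lambda_c(z,1)\big]\Big\}.
\end{equation}
By Lemma 4(ii), the contribution of a birth to $F$ lies between
$3c+\Lambda_c(0,1)$ and $3c+2\Lambda_c(0,1)$. Both functions diverge as
$c\to\infty$. They also diverge as $c\to0$, by Eq.~(\ref{range}) and the
infinite variation of $B$. So the minimum in Eq.~(\ref{F}) is attained. The
second function is piecewise linear and takes its minimum at a kink, whence
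\begin{equation}\label{Fb}
\min_c[3c+\Lambda_c(0,1)]\le F\le\min_c[3c+2\Lambda_c(0,1)] .
\end{equation}
Let $\mathcal R$ be the range of $B$ on $[0,1]$. Using Eq.~(\ref{range}) and
$\Lambda_{\mathcal R}(0,1)\le\mathcal R$, we get
$\mathcal R\le F\le5\mathcal R$. Thus $F$ is positive, finite and not
constant.

\medskip\noindent\textbf{Theorem 2.} \emph{If $m_N\sqrt N\to\delta$, then}
\begin{equation}
-\frac{\ln Q_N}{\sqrt N}\longrightarrow F\qquad\text{\emph{in distribution.}}
\end{equation}

The limit does not depend on $\lambda$, $T_L$ or $T_R$. It depends on the
couplings only through $\vartheta$ and $\delta$. Physically, a birth is a
resonance of energy $e^{-c\sqrt N}$ located at $zN$. It carries a current
equal to its squared energy times the smaller of its two escape rates.

\smallskip\noindent\emph{Proof.}
Put $\ell=\sqrt N$. By Skorokhod's representation we may assume that the
rescaled walk converges to $B$ uniformly, almost surely.

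\emph{Step 1: lower bound on the current.}
Let $(c,z)$ be a birth. Take a small closed interval $I$ around $z$ that
contains no other wall of either ground state. For small $\eta$, the unique
ground state at $c-\eta$ has a wall at $z$, and the one at $c+\eta$ has no
wall in $I$. Put $\epsilon_\pm=e^{-(c\mp\eta)\ell}$. By Lemma 2(iii) and
Eq.~(\ref{mono}),
\[
\sum_{j/2N\in I}\int\Big[\frac{\epsilon_+^2}{\epsilon_+^2+E^2}
-\frac{\epsilon_-^2}{\epsilon_-^2+E^2}\Big]\nu_j\,dE\ge1-o(1).
\]
The bracket is at most one. It is at most $e^{-2\eta\ell}$ outside the set
$\mathcal U$ defined by
$e^{-(c+2\eta)\ell}\le|E|\le e^{-(c-2\eta)\ell}$. Hence
$\int_{\mathcal U}\bar\nu_k\,dE\ge1/(4N)$ for some $k$ with $k/N$ within
$O(1/N)$ of $I$. By Eq.~(\ref{mid}),
\[
Q_N\ge\frac{(CN)^{-1}e^{-2(c+2\eta)\ell}}
{Z(2,k;\epsilon)^2+Z(k,N;\epsilon)^2},\qquad
\epsilon=e^{-(c-2\eta)\ell}.
\]
Apply Lemma 2(i), and shrink $I$ and $\eta$. Taking the best birth gives
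$\limsup(-\ell^{-1}\ln Q_N)\le F$.

\emph{Step 2: upper bound at small energies.}
Write $|E|=e^{-c\ell}$, and fix $c_0>0$ and $\eta>0$. The energies with
$c\ge F$ contribute at most $Ce^{-3F\ell}$. We claim that each
$c\in[c_0,F]$ has a neighborhood that contributes at most
$e^{-(F-\eta)\ell}$ for large $N$.

If $c$ is not a kink, Eq.~(\ref{trans}) and Lemma 2(ii) bound the
contribution of a small neighborhood by
$e^{-(3c+2\Lambda_c(0,1)-\eta)\ell}$. This suffices by Eq.~(\ref{Fb}).

If $c$ is a kink, choose a birth $(c,z)$ and use Eq.~(\ref{mid}) with
$k=\lfloor zN\rfloor$. The contribution is at most
\[
C\sup_E\frac{E^2}{\|M(2,k)\|^2+\|M(k,N)\|^2},
\]
with the supremum taken over the neighborhood. By Lemma 4(ii), neither
$[0,z]$ nor $[z,1]$ has a kink at $c$. So Lemma 2(ii) applies to both
matrices, and Eq.~(\ref{F}) gives the claim.

By compactness, the energies $|E|\le e^{-c_0\ell}$ contribute at most
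$e^{-(F-o(1))\ell}$ in total.

\emph{Step 3: the remaining energies.}
It is enough to show the following for every $A$. If $c_0$ is small, then for
large $N$ the energies $|E|\ge e^{-c_0\sqrt N}$ contribute less than
$e^{-A\sqrt N}$, with probability as close to one as we wish. In this step
$\ell$ is a variable scale, with $\ell\le c_0\sqrt N$.

Take $f=\vartheta B_0$. By Eq.~(\ref{range}) and Lemma 4, we can choose $L$
and then $r\in(0,\frac12)$ with the following property. With probability at
least $\frac34$, $\Lambda_{3/2}(0,L)>25$ and $\Lambda_c(0,L)$ has no kink in
$[1,1+r]$.

Use Lemma 3 with $p=\lfloor L\ell^2\rfloor$. Call a group good if
$\|g_i\|\ge e^{24\ell}$ throughout the window
$e^{-(1+r)\ell}\le|E|\le e^{-\ell}$. By Donsker's theorem and Lemma 2(ii),
there are $\ell_0$ and $d>0$ such that a group is good with probability at
least $\frac12$ whenever $\ell\ge\ell_0$ and $|m|\ell\le d$. For small $c_0$
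the last condition holds at all our scales, and $q\ge N/(2L\ell^2)$.

By Hoeffding's inequality, at least $q/4$ groups are good, except with
probability $e^{-q/8}$. In that case Eq.~(\ref{block}) with $\alpha=\frac12$
gives, for $\ell_0$ large,
\[
\mathbb E'\mathcal T\le C\,\mathbb E'\|M\|^{-1/2}
\le Ce^{q\ell-3q\ell}
\]
throughout the window. By Markov's inequality, the window contributes more
than $e^{-q\ell}$ with probability at most $Ce^{-q/8}$. Note that
$q\ell\ge\sqrt N/(2Lc_0)$.

Now take the $O(\ln N)$ scales $\ell=c_0\sqrt N(1+r)^{-i}$ with $i\ge1$ and
$\ell\ge\ell_0$. The total probability of failure is at most
\[
C\sum_{i\ge1}\exp\Big[-\frac{(1+r)^{2i}}{16Lc_0^2}\Big],
\]
which tends to zero with $c_0$. The energies not covered by these windows
satisfy $|E|\ge e^{-(1+r)\ell_0}$ and are controlled by Eq.~(\ref{high}).
This completes Step 3. The three steps together give
$-\ln Q_N/\sqrt N\to F$ in probability. $\square$

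\medskip\noindent\emph{The mean current at the critical point.}
Numerical studies usually report disorder averages. At the critical point the
average is dominated by rare samples and follows a different law.

\medskip\noindent\textbf{Theorem 3.} \emph{For $m=0$,}
\begin{equation}\label{mean}
\lim_{N\to\infty}\frac{\ln\mathbb EQ_N}{N^{1/3}}
=-\frac32\,(9\pi^2\vartheta^2)^{1/3}.
\end{equation}

\noindent\emph{Proof.}
Put $\mu=\pi^2\vartheta^2/2$. The minimum of $3\ell+\mu N/\ell^2$ is attained
at $\ell_*=(2\mu N/3)^{1/3}$. It equals
$9\ell_*/2=\frac32(9\pi^2\vartheta^2N)^{1/3}$.

For the lower bound we use Mogul'skii's theorem \cite{Mog}. For a continuous
function $g>0$ on $[0,1]$ and $1\ll\ell\ll\sqrt N$, it states that
\[
\ln\mathbb P\big(|V_k|\le\ell g(k/N)\ \forall k\le N\big)
\sim-\frac{\mu N}{\ell^2}\int_0^1\frac{dx}{4g(x)^2}.
\]
Take $\ell=\ell_*$. Let $g=\frac12$, except on a very short final interval
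where it decreases to $\eta/2$. The probability is then at least
$e^{-(1+\eta)\mu N/\ell^2}$ for large $N$. On this event a sign sequence with
$l$ flips has $\sum_is_i\ln J_i\le(l+\eta)\ell+C$. For
$|E|\le e^{-\ell}/N$ it follows that
\[
\|M\|\le Ce^{\eta\ell}\sum_l\frac{(2N|E|e^\ell)^l}{l!}\le Ce^{\eta\ell}.
\]
So $Q_N\ge C^{-1}N^{-3}e^{-(3+2\eta)\ell}$ on this event. Letting $\eta\to0$
gives the lower bound.

For the upper bound, let $\mathcal R_\tau$ be the range of $\vartheta B_0$
over a time $\tau$. The principal Dirichlet eigenvalue of the unit interval
gives $\ln\mathbb P(\mathcal R_\tau\le1)\sim-\mu\tau$ as $\tau\to\infty$.
Given $\eta>0$, we can therefore choose $\tau$, and then a large integer $n$,
such that
\[
e\,\mathbb Ee^{-n(\mathcal R_\tau-1)_+}<e^{-(1-\eta)\mu\tau}.
\]
Put $L=n\tau$. By Eq.~(\ref{range}) and independence,
\begin{equation}\label{bm}
e^n\,\mathbb Ee^{-n\Lambda_1(0,L)}<e^{-(1-\eta)\mu L}.
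\end{equation}

Let $|E|=e^{-\ell}$, and use Lemma 3 with $p=\lfloor L\ell^2\rfloor$ and
$\alpha=n/\ell$. For large $\ell$,
\[
\mathbb E\mathcal T\le C\,\mathbb E\|M\|^{-\alpha}
\le C\big[(Ce^\ell)^{n/\ell}\,\mathbb E\|g_1\|^{-n/\ell}\big]^q .
\]
By Donsker's theorem and Lemmas 2(ii) and 4, $\ell^{-1}\ln\|g_1\|$ converges
in distribution to $\Lambda_1(0,L)$. Since $\|g_1\|\ge1$, the bracket
converges to the left side of Eq.~(\ref{bm}). Also $q\ge N/(L\ell^2)-2$.
Hence there is an $\ell_0$ such that
$\mathbb E\mathcal T\le Ce^{-(1-\eta)\mu N/\ell^2}$ for all $\ell\ge\ell_0$
and all $N$. Together with Eq.~(\ref{high}) this gives
\[
\mathbb EQ_N\le Ce^{-\kappa N}
+C\int_{\ell_0}^\infty e^{-3\ell-(1-\eta)\mu N/\ell^2}d\ell .
\]
Laplace's method and $\eta\to0$ give the upper bound. $\square$

\section{Conclusions}

We have classified heat transport in the open transverse-field Ising chain
with random exchange. The uniform chain is ballistic. The random chain away
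from criticality has $Q_N=e^{-(\gamma_*+o(1))N}$. In the critical window
$-\ln Q_N/\sqrt N$ converges to the Brownian functional (\ref{F}), and at the
critical point the mean current obeys Eq.~(\ref{mean}). For every fixed
random ensemble considered here, the conductivity $NQ_N/(T_L-T_R)$ tends to
zero.

The local master equation is derived microscopically for weak exchange,
whereas the critical point has couplings comparable to the field. Our proofs
use only the positivity and boundedness of the weight $\phi$ and the relation
$\phi\asymp E^2$. All three theorems therefore also hold when $\phi$ is
replaced by the thermal Landauer weight, proportional to
$E[\tanh(E/T_R)-\tanh(E/T_L)]$. We have not found a closed form for the
distribution of $F$, nor the subleading corrections that carry the dependence
on the temperatures.

\end{document}
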